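\documentclass{amsart}

\usepackage{esint}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Scalar curvature and ends of K\"ahler manifolds]{Scalar curvature and connectedness at infinity of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the scalar curvature alone controls the ends of a complete
K\"ahler manifold of bounded geometry, provided the manifold is not covered by
rational curves. If the scalar curvature $S$ is nonnegative, such a manifold
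has one end or is a Ricci flat cylinder. It has one end if a weighted
Poincar\'e inequality holds with weight $\rho$ and $S\geq -4\rho$ outside a
compact set. The same is true if its bottom spectrum $\lambda_1$ is positive
and $\liminf S>-8\lambda_1$ at infinity, and the constant $8$ is sharp in every
dimension. The proofs rest on a maximum principle for a heat equation on the
space of holomorphic discs.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MSW}, Munteanu, Sung and Wang solved the Poisson equation on complete
manifolds that satisfy a weighted Poincar\'e inequality
\begin{equation}
\int_M\rho\,\phi^2\leq\int_M|\nabla\phi|^2,\qquad \phi\in C_0^\infty(M),
\label{WP}
\end{equation}
with a continuous weight $\rho>0$. Their main geometric application reads as
follows.

\begin{theorem}[\cite{MSW}]
\label{Old}Let $M$ be a complete K\"ahler manifold satisfying (\ref{WP}).
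Suppose that $\rho$ is bounded and uniformly comparable to $\rho(x)$ on the
balls $B(x,\delta/\sqrt{\rho(x)})$, that the metric $\rho\,ds^2$ is complete,
and that the integrals of $\rho$ over the unit balls of this metric have a
positive lower bound. If $\Ric\geq-\zeta\rho$ for a positive function $\zeta$
tending to zero at infinity, then $M$ has one end.
\end{theorem}

This belongs to a long line of results, beginning with the splitting theorem of
Cheeger and Gromoll \cite{CG}, in which a lower bound for the Ricci curvature
restricts the ends. Li and Wang \cite{LW1,LW2} showed that positive spectrum, or
(\ref{WP}), can compensate for negative Ricci curvature. Sharp spectral
splitting theorems were later found in \cite{APX,CMMR}. In the K\"ahler case, Li
and Wang \cite{LW3} proved that there is only one end of infinite volume if the
bottom spectrum $\lambda_1$ is positive and $\inf\Ric>-4\lambda_1$.

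It is natural to ask what survives when only the scalar curvature $S$ is bounded
below. In real dimension three, under topological hypotheses, there is now a
theory based on the level sets of harmonic functions; see \cite{St,MW} and the
references there. Some further hypothesis is always needed. For example, let
$\Sigma$ be a hyperbolic surface whose ends are $k$ funnels. The product of
$\Sigma$ with a small projective space is K\"ahler and has $S>0$,
$\lambda_1>0$ and $k$ ends.

Our purpose is to show that for K\"ahler manifolds of bounded geometry, in every
dimension, the rational curves visible in this example are the only
obstruction. A \emph{rational curve} is the image of a nonconstant holomorphic
map $\mathbb{P}^1\to M$. We call $M$ \emph{uniruled} if each of its points lies
on a rational curve. Thus $M$ is not uniruled if $\pi_2(M)=0$, or if $M$ is
Stein or Kobayashi hyperbolic, or if it is a blow-up of such a manifold.
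Throughout, $M$ is connected and has complex dimension $m$. \emph{Bounded
geometry} means that the injectivity radius has a positive lower bound and that
the curvature tensor and each of its covariant derivatives are bounded. The
size of these bounds plays no role.

The first result is a splitting theorem for scalar curvature.

\begin{theorem}
\label{Split}Let $M$ be a complete noncompact K\"ahler manifold of bounded
geometry which is not uniruled. Assume that $S\geq0$ or, more generally, that
for some $0\leq c<4$,
\begin{equation}
\int_M\left(c\,|\nabla\phi|^2+S\phi^2\right)\geq0,\qquad\phi\in C_0^\infty(M).
\label{Spec}
\end{equation}
Then either $M$ has one end, or $M$ is Ricci flat and isometric to
$\mathbb{R}\times X$ with $X$ compact.
\end{theorem}

The second is the scalar curvature counterpart of Theorem \ref{Old}. The
curvature inequality is again required only near infinity, and the weight is
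arbitrary.

\begin{theorem}
\label{Ends}Let $M$ be a complete K\"ahler manifold of bounded geometry which
is not uniruled and satisfies (\ref{WP}). Assume that $S\geq-4\rho$ outside a
compact set. Then $M$ has one end, and every harmonic function of finite energy
on $M$ is constant.
\end{theorem}

When the spectrum is positive we obtain the optimal constant.

\begin{theorem}
\label{Sharp}Let $M$ be a complete K\"ahler manifold of bounded geometry which
is not uniruled and satisfies (\ref{WP}) with $\inf\rho>0$. Assume that
$S\geq-c\rho$ outside a compact set for some $c<8$. Then $M$ has one end. In
particular, this holds if $\lambda_1>0$ and
\begin{equation*}
\liminf_{x\to\infty}S(x)>-8\lambda_1.
\end{equation*}
\end{theorem}

The product of the hyperbolic cylinder $dt^2+\cosh^2t\,d\vartheta^2$ with a flat
complex torus of dimension $m-1$ has two ends, no rational curves, $S=-2$ and
$\lambda_1=\frac14$. So Theorem \ref{Sharp} is sharp for every $m$. We do not
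know whether Theorems \ref{Split} and \ref{Ends} hold with any constant less
than $8$, as Castillon's work on surfaces \cite{Ca} suggests. We also note that
Theorem \ref{Old} is not a special case of Theorem \ref{Ends}, since it requires
neither bounded geometry nor a condition on rational curves.

The proofs begin in the usual way. Two ends give a harmonic function $u$, as in
Li and Tam \cite{LT}, and $u$ is pluriharmonic by a lemma of Li \cite{L}; see
also \cite{ABR,NR}. The Bochner formula for $u$ contains the term
$\Ric(\nabla u,\nabla u)$, about which our hypotheses say nothing pointwise.
The following inequality takes the place of a Ricci lower bound.

\begin{theorem}
\label{Avg}Let $M$ be a complete K\"ahler manifold of bounded geometry which is
not uniruled. Let $u$ be a pluriharmonic function such that
\begin{equation}
\sup_M|\nabla u|<\infty\quad\text{and}\quad
\int_{\{|u|<a\}}|\nabla u|^2<\infty\ \text{ for all }a>0.  \label{F}
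\end{equation}
Then, for every nonnegative $\psi\in C_0^\infty(\mathbb{R})$,
\begin{equation*}
\int_M\psi(u)\,\Ric(\nabla u,\nabla u)\geq\frac12\int_M\psi(u)\,S\,|\nabla u|^2.
\end{equation*}
\end{theorem}

If the leaves of the foliation $\partial u=0$ are the fibers of a proper
holomorphic map, this says that they have nonpositive total scalar curvature.
In that case it follows from the criteria for uniruledness of Miyaoka and Mori
\cite{MM} and Ou \cite{Ou}; compare Heier and Wong \cite{HW}. In general the
leaves are neither compact nor closed, and these criteria do not apply. We
deduce both Theorem \ref{Avg} and Theorem \ref{Sharp} from an estimate for heat
kernel averages of the curvature, Theorem \ref{Heat}. It holds at any point where
$du\neq0$ through which no rational curve passes.

That estimate is proved with holomorphic discs, and here we are indebted to the
proof of Kobayashi's conjecture in \cite{OAI}. The use of area penalized
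extremal discs, their comparison with dilations, the frames that are unitary on
the boundary, and formulas (\ref{LT}) and (\ref{LA}) below all appear there, for
compact manifolds without entire curves. Analytic constructions of rational
curves on Fano and on compact K\"ahler manifolds are given in \cite{DGX,LSWZ}.
We turn the second variation into a heat operator on the space of discs and
prove a maximum principle for it. Two difficulties have to be overcome. Our
functionals are not controlled by a small multiple of the area, so we use a
barrier that blows up at finite area. Moreover, $M$ may contain rational curves
away from the center of the discs, so a maximizing sequence may bubble. We remove
the bubbles by plurisubharmonic perturbations.

Section \ref{Discs} collects the facts about holomorphic discs, and Section
\ref{MP} contains the maximum principle. The heat kernel estimate and Theorem
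\ref{Avg} are proved in Section \ref{HK}. We apply them to Theorems \ref{Split}
and \ref{Ends} in Section \ref{App}, and to Theorem \ref{Sharp} in Section
\ref{Pos}.

\section{Properties of holomorphic discs\label{Discs}}

In this section and the next, $(M,g)$ is a complete K\"ahler manifold of bounded
geometry with K\"ahler form $\omega$. We regard $TM$ as a holomorphic vector
bundle with norm $|v|^2=g(v,v)$, and write $\Ric$ also for the Ricci form. Put
$d^c=i(\bar\partial-\partial)$. For a real $(1,1)$-form $\gamma$ let
$\tr\gamma=\sum_j\gamma(e_j,Je_j)$, where $e_1,\dots,e_m$ is a unitary basis.
Then $\tr dd^c\phi=\Delta\phi$ and $\tr\Ric=S/2$, and
$\Ric=-dd^c\ln|w_1\wedge\dots\wedge w_m|$ for any local holomorphic frame.

Let $\D_r=\{|z|<r\}$ and $\D=\D_1$. Fix $x\in M$ and any Hermitian norm
$\|\cdot\|$ on $T_xM$. Denote by $\cD$ the set of holomorphic maps
$f:\D\to M$ of finite area with $f(0)=x$. For $f\in\cD$ and a smooth, bounded,
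closed real $(1,1)$-form $\gamma$, define
\begin{gather*}
A(f)=\int_\D f^*\omega,\qquad
T_\gamma(f)=\frac1{2\pi}\int_\D\ln\frac1{|z|}\,f^*\gamma,\\
\chi(f)=m\ln\left(1+\|f'(0)\|^2\right).
\end{gather*}
For $0<\lambda<1$ the dilation $f_\lambda(z)=f(\lambda z)$ satisfies
\begin{equation}
0\leq\chi(f)-\chi(f_\lambda)\leq2m\ln\frac1\lambda,\qquad
|T_\gamma(f)-T_\gamma(f_\lambda)|\leq\sup|\gamma|\,A(f)\ln\frac1\lambda.
\label{Dil}
\end{equation}

We use Gromov's compactness theorem \cite{G,Si} in the following form. There is
$\hbar>0$, depending only on $(M,g)$, with two properties.

\begin{itemize}
\item[(G1)] If $f$ is holomorphic on a disc of radius $r$ centered at $z$ and
has area $a\leq\hbar$ there, then $r^2|f'(z)|^2\leq Ca$.

\item[(G2)] A sequence in $\cD$ of bounded area has a subsequence which
converges to a holomorphic map $f:\D\to M$, locally uniformly off a finite set
$Z\subset\D$. At each point of $Z$ the limit of the area measures has an atom of
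mass at least $\hbar$. If $0\in Z$, then $x$ lies on a rational curve, namely a
component of the bubble tree at $0$.
\end{itemize}

\begin{lemma}
\label{Kappa}Suppose that $x$ lies on no rational curve. Then for each $R>0$
there is a neighborhood of $0$ on which $|f'|$ is uniformly bounded for all
$f\in\cD$ with $A(f)\leq R$. In particular, $\chi$ and $T_\omega$ are bounded on
this set of discs. Furthermore, for each $\eps>0$,
\begin{equation*}
\kappa(\eps):=\sup_{\cD}\left(\chi-\eps T_\omega\right)<\infty.
\end{equation*}
\end{lemma}

\begin{proof}
If the first assertion failed, we would have $0\in Z$ in (G2). For the last one,
take $R=4\pi m/\eps$. Given $f\in\cD$, let $\lambda\leq1$ be maximal with
$A(f_\lambda)\leq R$. Then $T_\omega(f)\geq\frac{R}{2\pi}\ln\frac1\lambda$, and
(\ref{Dil}) gives
\begin{equation*}
\chi(f)\leq\chi(f_\lambda)+2m\ln\frac1\lambda\leq C(R)+\eps T_\omega(f).\qedhere
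\end{equation*}
\end{proof}

Let $f$ be a map to $M$ which is continuous on a closed disc and holomorphic
inside. By Forstneri\v{c} \cite[Theorem 1.2]{Fo}, its graph has a neighborhood
in $\mathbb{C}\times M$ which is fiberwise biholomorphic to an open subset of a
holomorphic vector bundle. Over a disc the bundle is trivial. So this
neighborhood carries holomorphic coordinates of the form
$(z,p)\mapsto(z,Y(z,p))\in\mathbb{C}\times\mathbb{C}^m$. We call $Y$ a
\emph{chart along} $f$.

We say that $f\in\cD$ is \emph{regular} if $|f'(z)|\leq C(1-|z|)^{-1/4}$. By the
Hardy--Littlewood theorem, this means that $f$ is of H\"older class $C^{3/4}$ on
$\overline\D$. Let $f$ be regular and let $Y$ be a chart along $f$. In the
resulting trivialization of $f^*TM$, the metric on $\partial\D$ is a positive
definite matrix function $H$ of class $C^{3/4}$. The classical factorization
theorem \cite{ClG} provides a matrix function $a$, holomorphic on $\D$,
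invertible and of class $C^{3/4}$ on $\overline\D$, with $a^*Ha=I$ on
$\partial\D$. Its columns $a_j$ represent a holomorphic frame $w_1,\dots,w_m$
of $f^*TM$ which is unitary on $\partial\D$. For small $s\in\mathbb{C}$, define
regular discs $f^j_s\in\cD$ by
\begin{equation*}
Y(z,f^j_s(z))=Y(z,f(z))+s\,z\,a_j(z).
\end{equation*}
The variation field at $s=0$ is $zw_j$. For a function $F$ on $\cD$ we put
\begin{equation*}
\cL F(f)=\sum_{j=1}^m\Delta_sF(f^j_s)\big|_{s=0}.
\end{equation*}
All statements about $\cL$ hold for every choice of $Y$ and $a$.

\begin{lemma}
\label{Var}Let $f$ be regular and $\Lambda^2=\sum_j\|w_j(0)\|^2$. Then
\begin{gather}
\cL T_\gamma=\fint_{\partial\D}(\tr\gamma)\circ f,  \label{LT}\\
\cL A=4\pi m-2\int_\D f^*\Ric,  \label{LA}\\
\left|\nabla_sA(f^j_s)\right|^2_{s=0}\leq2\pi\liminf_{\lambda\to1}
\frac{A(f)-A(f_\lambda)}{1-\lambda},  \label{GA}\\
\cL\chi\geq0,\qquad\cL\chi+\chi\geq m\ln^+\Lambda.  \label{Lchi}
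\end{gather}
\end{lemma}

\begin{proof}
The density of $(f^j_s)^*\gamma$ and its derivatives in $s$ are bounded by
$C(1-|z|)^{-1/2}$, so we may differentiate under the integral sign. The
pull-back of $\gamma$ by $(s,z)\mapsto f^j_s(z)$ is locally $dd^c$ of a
function. Since $\Delta_s$ and $\Delta_z$ commute, $\Delta_s$ of the density at
$s=0$ equals $\Delta_z\left(|z|^2\gamma(w_j,Jw_j)\right)$. Jensen's formula now
gives (\ref{LT}).

Let $\Gamma$ be the Gram matrix of the frame. In the same way,
\begin{equation*}
\cL A=\int_\D\Delta\left(|z|^2\tr\Gamma\right)
=4\pi m+\lim_{r\to1}\int_{|z|=r}\partial_r\tr\Gamma.
\end{equation*}
We have $|\Gamma-I|\leq C(1-r)^{3/4}$ and $|\nabla\Gamma|\leq C(1-r)^{-1/4}$.
Hence $\partial_r(\tr\Gamma-\ln\det\Gamma)$ tends to zero uniformly. As
$dd^c\ln\det\Gamma=-2f^*\Ric$, this proves (\ref{LA}).

By Stokes' theorem, the derivative of $A$ along a variation field $v$ is the
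limit of $\int_{|z|=r}\omega(v,df)$. For $v=e^{i\alpha}zw_j$ we have $|v|\to1$
at the boundary. So the left side of (\ref{GA}) is at most
$2\pi\liminf_{r\to1}\int_{|z|=r}|f'|^2$, and (\ref{GA}) follows.

Finally, $(f^j_s)'(0)=f'(0)+sw_j(0)$. With $y=\Lambda/(1+\|f'(0)\|^2)$, a direct
computation gives $\cL\chi\geq4my^2\geq m\ln^+y\geq m\ln^+\Lambda-\chi$.
\end{proof}

The last lemma is a standard application of cycle spaces, for which we refer to
\cite{BM}.

\begin{lemma}
\label{Null}If $M$ is not uniruled, then the union of its rational curves has
measure zero.
\end{lemma}

\begin{proof}
Consider an irreducible component of the space of compact one dimensional cycles
in $\mathbb{P}^1\times M$ which contains the graph of a nonconstant map. Its
cycles are homologous, so they have the same area and have degree one over
$\mathbb{P}^1$. The irreducible ones form a dense subset and are graphs of
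nonconstant maps. By Gromov's theorem, each cycle of the component projects onto
a connected union of rational curves in $M$, of bounded diameter. The projection
from the universal family to $M$ is therefore proper. By Remmert's theorem its
image is an analytic subset, which is not all of $M$. There are only countably
many components.
\end{proof}

\section{A maximum principle\label{MP}}

We now prove that subsolutions of $\partial_t-\cL$ obey the maximum principle.

\begin{theorem}
\label{Max}Suppose that $x$ lies on no rational curve. For $f\in\cD$ and
$0\leq t\leq\tau$, let
\begin{equation*}
U(f,t)=k(t)\chi(f)+T_{\gamma_t}(f)+c(t).
\end{equation*}
Here $k$ and $c$ are $C^1$ functions, and the $\gamma_t$ are smooth, bounded,
closed real $(1,1)$-forms which are $C^1$ in $t$ for the supremum norm. If
$\cL U\geq\partial_tU$ at all regular discs, then
\begin{equation*}
U(f,t)\leq\sup_{\cD}U(\cdot,0)\quad\text{on }\cD\times[0,\tau].
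\end{equation*}
\end{theorem}

\begin{proof}
Let $B$ be a large constant, to be fixed in Step 4. For $0<\delta<1$ set
\begin{equation*}
\Psi(A,t)=-\ln\left(1-\delta e^{Bt}(1+A)\right),
\end{equation*}
with $\Psi=\infty$ where the logarithm is undefined. Where $\Psi$ is finite,
\begin{equation}
\Psi\geq0,\qquad\Psi_A\geq\delta,\qquad\Psi_{AA}=\Psi_A^2,\qquad
\Psi_t=B(1+A)\Psi_A.  \label{Psi}
\end{equation}
Put $V(f,t)=U(f,t)-\Psi(A(f),t)$. By Lemma \ref{Kappa}, $V_*=\sup V$ is finite.
It suffices to prove that $V_*=\sup V(\cdot,0)$, for the theorem then follows by
letting $\delta\to0$. Assume the contrary, and fix $0<\eps_0<\delta\hbar/2$ with
$\sup V(\cdot,0)<V_*-\eps_0$. By (\ref{Dil}),
\begin{equation}
U(f,t)-U(f_\lambda,t)\leq C_1(1+A(f))\ln\frac1\lambda,  \label{UD}
\end{equation}
where $C_1$ does not depend on $\delta$ or $B$.

\smallskip
\emph{Step 1. A compact set of discs.} Let $\cN$ be the set of $f\in\cD$ with
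$V(f,t)>V_*-\eps_0$ for some $t$. For such $f$ we have $1+A(f)<1/\delta$. Since
$V(f_\lambda,t)\leq V_*$,
\begin{equation*}
\delta\left(A(f)-A(f_\lambda)\right)\leq\eps_0+\frac{C_1}{\delta}\ln\frac1\lambda.
\end{equation*}
So there is $r_1<1$ such that every $f\in\cN$ has area at most $3\hbar/4$ on
$\{r_1<|z|<1\}$.

By Lemma \ref{Kappa}, there is $r_0>0$ such that the discs with
$A\leq1/\delta$ have uniformly bounded derivative on $\D_{3r_0}$ and map it into
a compact subset of a coordinate ball about $x$. Let $j(f)$ be the restriction
of $f$ to $\{|z|=r_0\}$, written in these coordinates and viewed as an element
of $L^2$. The map $j$ is injective. By (G2), the set $\{A\leq1/\delta\}$ is
compact for the metric $\|j(f)-j(h)\|$. Let $\cK$ be the closure of $\cN$ in it.

The discs in $\cK$ also have area at most $3\hbar/4$ on $\{r_1<|z|<1\}$. Fix
$r_1<r_2<r<r_3<1$, and let $d_0(f,h)$ be the uniform distance between $f$ and
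$h$ on
\begin{equation*}
\overline\D_{2r_0}\cup\{r_2\leq|z|\leq r_3\}.
\end{equation*}
If $f_n\to f$ in $\cK$, then (G2) shows that $f_n\to f$ locally uniformly on
$\D_{3r_0}$ and on $\{r_1<|z|<1\}$. In particular $d_0(f_n,f)\to0$. It also
shows that
\begin{equation}
\liminf A(f_n)\geq A(f)+\hbar  \label{Jump}
\end{equation}
unless a subsequence converges locally uniformly on all of $\D$.

Let $\overline V$ be the smallest upper semicontinuous function on $\cK$ which
is at least $\sup_tV(\cdot,t)$ on $\cN$. A real function $\Phi$ on a $d_0$-open
subset of $\cD$ will be called \emph{admissible} if it is Lipschitz for $d_0$, is
subharmonic along holomorphic families of discs, and there is $0\leq c_\Phi<1$
such that
\begin{equation}
\Phi(f_\lambda)\geq\Phi(f)-c_\Phi\ln\frac1\lambda  \label{Adm}
\end{equation}
for each $f$ in its domain and all $\lambda<1$ close enough to $1$. We call
$f\in\cK$ a \emph{peak} if $\overline V(f)>V_*-\eps_0$ and, for some admissible
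$\Phi$ defined near $f$, the function $\overline V+\Phi$ on $\cK$ has a strict
local maximum at $f$.

Peaks exist. Indeed, let $f$ maximize $\overline V+\eps\|j\|^2$ on $\cK$, with
$\eps>0$ small. The identity
\begin{equation}
2\operatorname{Re}\langle j,j(f)\rangle=\|j\|^2-\|j-j(f)\|^2+\|j(f)\|^2
\label{Lin}
\end{equation}
shows that $\overline V+\Phi$ has a strict maximum at $f$ for
$\Phi=2\eps\operatorname{Re}\langle j,j(f)\rangle$. By the Cauchy estimates,
$\Phi$ is admissible with $c_\Phi=O(\eps)$.

\smallskip
\emph{Step 2. Removal of bubbles.} Choose a peak $f$ with
\begin{equation}
A(f)>\sup\{A(h):h\text{ is a peak}\}-\frac\hbar2,  \label{Top}
\end{equation}
and let $\Phi$ be the corresponding admissible function. Take $f_n\in\cN$ and
$t_n\to t_0$ such that $f_n\to f$ in $\cK$ and $V(f_n,t_n)\to\overline V(f)$. We
claim that a subsequence of $f_n$ converges locally uniformly on $\D$.

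Let $Y$ be a chart along the restriction of $f$ to $\overline\D_r$. For a disc
$h$ close to $f$ on $\{|z|=r\}$, let $\sigma(h)$ be the $L^2$ norm of the part of
negative frequency of $Y(z,h(z))$ on this circle. Then $\ln\sigma$ is
subharmonic along holomorphic families. Moreover, $\sigma(h)=0$ if $h$ is
uniformly close to $f$ on $\overline\D_r$.

Suppose that $\sigma(f_n)=0$ for infinitely many $n$. For these $n$, the function
$Y(z,f_n(z))$ extends holomorphically from a neighborhood of the circle to
$\overline\D_r$. By the maximum principle the extensions converge uniformly to
$Y(z,f(z))$. For large $n$ they therefore define maps to $M$, which coincide
with $f_n$ by the identity theorem. The claim follows in this case.

Suppose instead that $\sigma(f_n)>0$ for all large $n$. Fix $\mu_0>1$ so close
to $1$ that $\mu_0r<r_3$ and the graphs of $f_\mu$ over $\overline\D_r$ lie in
the domain of $Y$ for $1\leq\mu\leq\mu_0$. For $h$ in a small
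$d_0$-neighborhood of $f$, the number $\sigma(h_\mu)$ is defined, is at most $1$,
and is Lipschitz in $h$ uniformly in $\mu$. With $c'=(1-c_\Phi)/2$, put
\begin{equation*}
Q_\eps(h)=\max_{1\leq\mu\leq\mu_0}\left(\eps\ln\sigma(h_\mu)-c'\ln\mu\right)
\in[-\infty,0].
\end{equation*}
Let $O$ be a small closed ball about $f$ in $\cK$, on which $f$ is the only
maximum point of $\overline V+\Phi$. Let $h^\eps$ maximize
\begin{equation*}
\overline V+\Phi+Q_\eps+\eps\|j\|^2
\end{equation*}
on $O$. For each large $n$ we have $Q_\eps(f_n)\to0$ as $\eps\to0$. Hence the
maximum value tends to $\overline V(f)+\Phi(f)$, and consequently
\begin{equation*}
h^\eps\to f\text{ in }\cK,\qquad\overline V(h^\eps)\to\overline V(f),\qquad
Q_\eps(h^\eps)\to0.
\end{equation*}

Let $\eps$ be small. Then $Q_\eps>-c'\ln\mu_0$ on a $d_0$-neighborhood of
$h^\eps$. There the maximum defining $Q_\eps(h)$ is attained at some
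$\mu<\mu_0$, with $\sigma(h_\mu)$ bounded away from zero. So $Q_\eps$ is
Lipschitz there, and is subharmonic along holomorphic families. Using
$\mu/\lambda$ as a competitor for $h_\lambda$, we see that $Q_\eps$ satisfies
(\ref{Adm}) with constant $c'$. Thus
\begin{equation*}
\Phi+Q_\eps+2\eps\operatorname{Re}\langle j,j(h^\eps)\rangle
\end{equation*}
is admissible near $h^\eps$, and $h^\eps$ is a peak by (\ref{Lin}). On the other
hand, $Q_\eps(h^\eps)>-\infty$, so no sequence $h^\eps$ with $\eps\to0$
converges to $f$ locally uniformly on $\D$. Now (\ref{Jump}) contradicts
(\ref{Top}). This proves the claim.

Along the subsequence, $U(f_n,t_n)\to U(f,t_0)$, because the areas are bounded
and $\ln|z|$ vanishes on $\partial\D$. Also $A(f)\leq\liminf A(f_n)$. Therefore
$V(f,t_0)\geq\overline V(f)>V_*-\eps_0$, and in particular $t_0>0$. We conclude
that
\begin{equation}
V(h,t)+\Phi(h)\leq V(f,t_0)+\Phi(f)  \label{Loc}
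\end{equation}
for all $t$ and all $h\in\cD$ with $d_0(h,f)$ small. For $h\in\cN$ this holds
because $f$ is a peak. For $h\notin\cN$ it holds by the continuity of $\Phi$.

\smallskip
\emph{Step 3. The disc $f$ is regular.} In this step the constants may depend on
$\delta$, $\Phi$ and $f$. Given a point of $\partial\D$, identify $\D$ with the
upper half plane, with coordinate $\zeta$, so that this point goes to $0$ and
the center goes to $i$. For small $\ell$, let $a(\ell)$ be the area of $f$ on
$\{|\zeta|\leq\ell\}$. The map
\begin{equation*}
\zeta\mapsto\frac{\zeta+\ell^2/\zeta}{1-\ell^2}
\end{equation*}
sends $\{\operatorname{Im}\zeta>0,\ |\zeta|>\ell\}$ conformally onto the half
plane and fixes $i$. Let $h\in\cD$ be the composition of $f$ with its inverse.
Then $A(h)=A(f)-a(\ell)$, while $d_0(h,f)$ and $\chi(h)-\chi(f)$ are
$O(\ell^2)$. Furthermore,
\begin{equation*}
T_\gamma(f)-T_\gamma(h)=\int(G-G_\ell)\,f^*\gamma.
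\end{equation*}
Here $G$ and $G_\ell$ are the Green's functions with pole $i$ of the half plane
and of the smaller domain, the latter extended by zero. On
$\{|\zeta|\leq\ell\}$ we have $G\leq C\operatorname{Im}\zeta$. Comparison with
the harmonic function $\ell^2\operatorname{Im}\zeta/|\zeta|^2$ gives
$0\leq G-G_\ell\leq C\min\{\ell,\ell^2/|\zeta|\}$. So (\ref{Loc}) implies
\begin{equation*}
\delta\,a(\ell)\leq C\ell^2+C\int\min\left\{\ell,\frac{\ell^2}{|\zeta|}\right\}
f^*\omega.
\end{equation*}
This first gives $a(\ell)\leq C\ell$. Inserting that bound and summing over
dyadic annuli, we get $a(\ell)\leq C\ell^2\ln(1/\ell)\leq C\ell^{3/2}$. The
constants do not depend on the boundary point. By (G1),
$|f'(z)|^2\leq C(1-|z|)^{-1/2}$.

\smallskip
\emph{Step 4. Conclusion.} Apply (\ref{Loc}) to $h=f_\lambda$. In view of
(\ref{UD}) and (\ref{Adm}), at $(f,t_0)$ we have
\begin{equation*}
\Psi_A\,\limsup_{\lambda\to1}\frac{A(f)-A(f_\lambda)}{1-\lambda}
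\leq C_1(1+A)+1.
\end{equation*}
Together with (\ref{LA}) and (\ref{GA}), this yields
\begin{equation*}
\cL A+\Psi_A\sum_j\left|\nabla_sA(f^j_s)\right|^2_{s=0}\leq C_2(1+A),
\end{equation*}
where $C_2$ depends only on $C_1$, $m$ and $\sup|\Ric|$.

Next, $\Phi(f^j_s)$ is subharmonic in $s$. Averaging (\ref{Loc}) over small
circles in $s$ therefore shows that $\cL V\leq0$ at $(f,t_0)$. Since $t_0>0$, we
also have $\partial_tV\geq0$ there. By the hypothesis on $U$ and (\ref{Psi}),
\begin{equation*}
0\geq\cL V-\partial_tV\geq(B-C_2)(1+A)\Psi_A.
\end{equation*}
This is a contradiction if $B=C_2+1$.
\end{proof}

\section{Heat kernel estimates\label{HK}}

Let $(M,g)$ be a complete K\"ahler manifold of bounded geometry, and let $u$ be a
nonconstant pluriharmonic function with bounded gradient. Write
$\eta=|\nabla u|$. The holomorphic $1$-form $\theta=du+i\,d^cu$ has norm $\eta$,
and all its covariant derivatives are bounded by elliptic estimates. Hence, for
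each $N\geq0$,
\begin{equation*}
\omega_N=\omega+N\,du\wedge d^cu
\end{equation*}
defines a K\"ahler metric $g_N$ of bounded geometry, uniformly equivalent to $g$.
Denote its trace, Laplacian, volume form and heat semigroup by $\tr_N$,
$\Delta_N$, $dV_N$ and $P^N_t$. Using a unitary basis whose first vector is
parallel to $\nabla u$, one finds that $dV_N=(1+N\eta^2)\,dV$ and
\begin{equation}
(1+N\eta^2)\tr_N\gamma=\tr\gamma+
N\left(\eta^2\tr\gamma-\gamma(\nabla u,J\nabla u)\right).  \label{TrN}
\end{equation}

In the next theorem $\kappa$ is the function of Lemma \ref{Kappa} for the metric
$g$ and the norm $g$ on $T_xM$. It does not depend on $N$.

\begin{theorem}
\label{Heat}Let $\varphi$ be a smooth function with $\eta\leq e^\varphi$, whose
derivatives of each positive order are bounded. Put
$b_N=\tr_N(\Ric-dd^c\varphi)$. If $x$ lies on no rational curve and
$\eta(x)>0$, then for all $N\geq0$ and $\tau,\eps>0$,
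\begin{equation*}
\int_0^\tau(\tau-t)\,P^N_tb_N(x)\,dt\leq(1+\tau)\left(\kappa(\eps)+m\eps\tau\right)
+\tau\left(\varphi(x)-\ln\eta(x)\right).
\end{equation*}
\end{theorem}

\begin{proof}
We use the preceding two sections for the metric $g_N$, with $\chi$ defined by
the norm $g$ on $T_xM$. Put $\beta=\Ric-dd^c\varphi$, where $\Ric$ is the Ricci
form of $g$, and $c_x=\varphi(x)-\ln\eta(x)$.

Let $f$ be a regular disc and $w_1,\dots,w_m$ its frame, which is unitary for
$g_N$ on $\partial\D$. Consider
\begin{equation*}
q=\frac12\ln\sum_j|\theta(w_j)|^2-\ln|w_1\wedge\dots\wedge w_m|_g-\varphi\circ f.
\end{equation*}
The functions $\theta(w_j)$ are holomorphic, so $dd^cq\geq f^*\beta$. On
$\partial\D$,
\begin{equation*}
\sum_j|\theta(w_j)|^2=\frac{\eta^2}{1+N\eta^2},\qquad
|w_1\wedge\dots\wedge w_m|_g^2=\frac1{1+N\eta^2},
\end{equation*}
so $q\leq0$ there. By Jensen's formula, $q(0)\leq-T_\beta(f)$.

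Write the vectors $w_j(0)$ as the columns of a matrix, in $g$-unitary
coordinates on $T_xM$ of which the first is $\theta/\eta(x)$. Hadamard's
inequality for the rows gives
\begin{equation*}
|w_1\wedge\dots\wedge w_m|_g(0)\leq\frac{\Lambda^{m-1}}{\eta(x)}
\Big(\sum_j|\theta(w_j(0))|^2\Big)^{1/2}.
\end{equation*}
Hence $T_\beta(f)-c_x\leq(m-1)\ln\Lambda$, and (\ref{Lchi}) implies
\begin{equation}
\cL\chi+\chi\geq T_\beta-c_x.  \label{Key}
\end{equation}

Now let $v_t=\int_0^tP^N_\xi b_N\,d\xi$, which solves
\begin{equation*}
\partial_tv=\Delta_Nv+b_N,\qquad v_0=0.
\end{equation*}
By Schauder estimates, $v$ and all its derivatives are bounded on
$M\times[0,\tau]$. Define
\begin{equation*}
L_t=T_{\beta+dd^cv_t}+v_t(x).
\end{equation*}
On regular discs $L_t(f)=T_\beta(f)+\fint_{\partial\D}v_t\circ f$. Thus
$L_0=T_\beta$, and $\cL L_t=\partial_tL_t$ by (\ref{LT}). Since
$\omega\leq\omega_N$, we also have $\cL T_\omega\leq m$. The function
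\begin{equation*}
U=(1+\tau-t)\chi+\int_0^t(L_\xi-c_x)\,d\xi-(1+\tau)\,\eps\,(T_\omega+mt)
\end{equation*}
is of the form considered in Theorem \ref{Max}. By (\ref{Key}) and
$\cL\chi\geq0$,
\begin{equation*}
\cL U-\partial_tU\geq\cL\chi+\chi+(L_t-L_0)-(L_t-c_x)\geq0.
\end{equation*}
Therefore $U\leq\sup U(\cdot,0)=(1+\tau)\kappa(\eps)$. For the constant disc and
$t=\tau$ this says that
\begin{equation*}
\int_0^\tau v_t(x)\,dt-\tau c_x-(1+\tau)m\eps\tau\leq(1+\tau)\kappa(\eps),
\end{equation*}
which is the required estimate.
\end{proof}

As $N\to\infty$, the heat flow of $g_N$ concentrates on the leaves of
$\theta=0$. This leads to Theorem \ref{Avg}. From now on, $\zeta_R$ denotes
a family of smooth compactly supported cut-off functions, with
$0\leq\zeta_R\leq1$ and $\zeta_R=1$ on $B(p,R)$ for a fixed point $p$, whose
first and second derivatives are bounded independently of $R$.

\begin{proof}[Proof of Theorem \ref{Avg}]
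We may assume that $u$ is not constant. Take $\varphi=\ln\sup\eta$, so that
$b_N=\tr_N\Ric$ and $|b_N|\leq C$ independently of $N$. Put
\begin{equation*}
F_{N,\tau}=\frac2{\tau^2}\int_0^\tau(\tau-t)\,P^N_tb_N\,dt,\qquad
F_\tau=\sup_{N\in\mathbb{N}}\max\{F_{N,\tau},0\}.
\end{equation*}
Then $0\leq F_\tau\leq C$. By Lemma \ref{Null}, Theorem \ref{Heat} applies at
almost every point. Since $\eps$ is arbitrary, $F_\tau\to0$ almost everywhere as
$\tau\to\infty$.

For nonnegative $\phi\in C_0^\infty(M)$ we have
\begin{equation*}
\left|\frac{d}{dt}\int_M\phi\,P^N_tb_N\,dV_N\right|\leq C\int_M|\Delta_N\phi|\,dV_N.
\end{equation*}
Consequently,
\begin{equation*}
\int_M\phi\,b_N\,dV_N\leq\int_M\phi\,F_\tau\,dV_N+C\tau\int_M|\Delta_N\phi|\,dV_N.
\end{equation*}
Divide by $N$ and let $N\to\infty$. By (\ref{TrN}),
\begin{equation}
\int_M\phi\left(\frac S2\,\eta^2-\Ric(\nabla u,\nabla u)\right)
\leq\int_M\phi\,F_\tau\,\eta^2+C\tau\int_M|D\phi|,  \label{Leaf}
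\end{equation}
where $D\phi=\eta^2\Delta\phi-dd^c\phi(\nabla u,J\nabla u)$. Note that $D\phi$ is
$\eta^2$ times the trace of $dd^c\phi$ over $\ker\theta$. Since $dd^cu=0$, and
$du$ and $d^cu$ vanish on $\ker\theta$, we have
$D(\psi(u)\zeta_R)=\psi(u)D\zeta_R$. So for $\phi=\psi(u)\zeta_R$,
\begin{equation*}
\int_M|D\phi|\leq C\int_{M\setminus B(p,R)}\psi(u)\,\eta^2.
\end{equation*}
By (\ref{F}), the function $\psi(u)\eta^2$ is integrable. We let first
$R\to\infty$ and then $\tau\to\infty$ in (\ref{Leaf}), and the theorem follows by
dominated convergence.
\end{proof}

\section{Applications\label{App}}

In this section we prove Theorems \ref{Split} and \ref{Ends}. We start with a
variant of the construction of Li and Tam \cite{LT}, which covers parabolic and
nonparabolic ends at once.

\begin{lemma}
\label{Harm}Let $M$ be a complete K\"ahler manifold of bounded geometry with at
least two ends. Then there is a nonconstant pluriharmonic function $u$ with
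bounded gradient such that
\begin{equation}
\int_{\{a<u<b\}}|\nabla u|^2\leq b-a\quad\text{for all }a<b.  \label{Flux}
\end{equation}
If $M$ is nonparabolic, $u$ can be chosen bounded from below.
\end{lemma}

\begin{proof}
Take a smooth compact domain, containing $p$, whose complement has at least two
unbounded components. Let $E$ be one of them, chosen nonparabolic if $M$ is. Let
$\Omega_i$ be an exhaustion by smooth bounded domains. Let $h_i$ be harmonic on
$\Omega_i$, equal to $0$ on $\partial\Omega_i\cap E$ and to $1$ on the rest of
$\partial\Omega_i$. Its flux through $\partial E$, and through each regular level
set, is $c_i=\int_{\Omega_i}|\nabla h_i|^2$. By the co-area formula,
$u_i=(h_i-h_i(p))/c_i$ satisfies (\ref{Flux}).

We claim that $|\nabla u_i|(o)\leq C$ whenever $B(o,2)\subset\Omega_i$. Let $y$
maximize $(1-d(o,y))^{2m}|\nabla u_i|(y)$ on $B(o,1)$, and put
$r=(1-d(o,y))/2$. Then $|\nabla u_i|\leq4^m|\nabla u_i|(y)$ on $B(y,r)$. The mean
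value inequality and (\ref{Flux}) give
\begin{equation*}
r^{2m}|\nabla u_i|^2(y)\leq C\int_{B(y,r)}|\nabla u_i|^2
\leq C\operatorname*{osc}_{B(y,r)}u_i\leq C|\nabla u_i|(y),
\end{equation*}
which proves the claim.

A subsequence of $u_i$ thus converges to a harmonic function $u$ with bounded
gradient, and (\ref{Flux}) holds by Fatou's lemma. The flux of $u$ through
$\partial E$ is one, so $u$ is not constant. As $|u|\leq CR$ on $B(p,R)$, we have
$\int_{B(p,R)}|\nabla u|^2\leq CR$. By \cite{L}, a harmonic function on a
complete K\"ahler manifold whose energy on $B(p,R)$ is $o(R^2)$ is pluriharmonic.

Finally, suppose that $E$ is nonparabolic. We have $u_i\geq-C$ on $\partial E$.
Write $\min u_i=-C-a_i$. If $a_i>0$, the function
$\min\{1,(u_i-\min u_i)/a_i\}$ equals $1$ on $\partial E$ and $0$ on
$\partial\Omega_i\cap E$. By (\ref{Flux}) its energy is at most $1/a_i$. Since
$E$ has positive capacity, the $a_i$ are bounded from above.
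\end{proof}

Next we combine Theorem \ref{Avg} with the Bochner formula. As before,
$\eta=|\nabla u|$, and we write $\psi$, $\psi'$, $\psi''$ for their compositions
with $u$. The Hessian of a pluriharmonic function anticommutes with $J$, so
\begin{equation}
|\nabla^2u|^2\geq2|\nabla\eta|^2.  \label{Kato}
\end{equation}

\begin{lemma}
\label{Boch}Under the assumptions of Theorem \ref{Avg}, for every
$\psi\in C_0^\infty(\mathbb{R})$ we have $\psi\eta\in W^{1,2}(M)$ and
\begin{equation*}
\int_M\psi^2|\nabla^2u|^2+\frac12\int_MS\,\psi^2\eta^2
+2\int_M\psi\eta\,\langle\nabla\psi,\nabla\eta\rangle\leq0.
\end{equation*}
\end{lemma}

\begin{proof}
Multiply $\frac12\Delta\eta^2=|\nabla^2u|^2+\Ric(\nabla u,\nabla u)$ by
$\psi^2\zeta_R^2$ and integrate by parts. Since $\Ric$ and $\eta$ are bounded,
the Cauchy--Schwarz inequality and (\ref{F}) show that $\psi\nabla^2u\in L^2$.
We may then let $R\to\infty$ and apply Theorem \ref{Avg} to $\psi^2$.
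\end{proof}

\begin{proof}[Proof of Theorem \ref{Split}]
Suppose that $M$ has at least two ends, and take $u$ from Lemma \ref{Harm}.
Apply (\ref{Spec}) to $\psi\eta$. By Lemma \ref{Boch} and (\ref{Kato}),
\begin{equation*}
\left(1-\frac c4\right)\int_M\psi^2|\nabla^2u|^2\leq
C\int_M\left(|\psi\psi'|\,\eta^2|\nabla^2u|+(\psi')^2\eta^4\right).
\end{equation*}
As $c<4$, this implies $\int_M\psi^2|\nabla^2u|^2\leq C\int_M(\psi')^2\eta^4$.
Choose $\psi$ equal to $1$ on $[-R,R]$, supported in $[-2R,2R]$, with
$|\psi'|\leq2/R$. By (\ref{Flux}) the right side is at most $C/R$. Hence
$\nabla u$ is parallel and $M=\mathbb{R}\times X$. The factor $X$ is compact
because $M$ has more than one end.

The Ricci tensor vanishes on $\nabla u$ and $J\nabla u$, so Theorem \ref{Avg}
gives $\int_XS\leq0$. On the other hand, (\ref{Spec}) passes to $X$ by the use
of long cut-off functions on $\mathbb{R}$. The constant function therefore
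minimizes the quadratic form in (\ref{Spec}) on $X$, and its Euler--Lagrange
equation is $S=0$. If $m\leq2$, it follows that $\Ric=0$.

Let $m\geq3$ and fix a nonnegative $\psi\in C_0^\infty(\mathbb{R})$ which is not
identically zero. The form $\alpha=\psi(u)\,du\wedge d^cu$ is closed and has
compact support. Theorem \ref{Avg} can be written as
$\int_M\alpha\wedge\Ric\wedge\omega^{m-2}\leq0$. For small $|\eps|$ it also
applies to the K\"ahler form $\omega+\eps\Ric$, which is invariant under
translation and so has bounded geometry. Its Ricci form differs from $\Ric$ by
an exact form. Therefore
\begin{equation*}
\int_M\alpha\wedge\Ric\wedge(\omega+\eps\Ric)^{m-2}\leq0,
\end{equation*}
with equality at $\eps=0$. Differentiating, we obtain
$\int_M\alpha\wedge\Ric\wedge\Ric\wedge\omega^{m-3}=0$. Since $\Ric$ is trace
free on $\ker\theta$, the integrand is a negative multiple of
$\psi(u)|\Ric|^2\,dV$. Hence $\Ric=0$.
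\end{proof}

When the curvature inequality holds only near infinity, we localize near the
infimum of $u$ by an exponential weight.

\begin{proof}[Proof of Theorem \ref{Ends}]
By (\ref{WP}), $M$ is nonparabolic \cite{LW2}. If it has at least two ends, Lemma
\ref{Harm} gives a nonconstant pluriharmonic function $u$ which satisfies
(\ref{F}) and is bounded from below. If $M$ carries a nonconstant harmonic
function of finite energy, then it carries a bounded one \cite{SSG}. The latter
has bounded gradient and is pluriharmonic by \cite{L}. So in either case it
suffices to rule out such a function $u$.

Normalize $\inf u=0$. Then $u>0$ by the maximum principle, so there is $a>0$
such that $S\geq-4\rho$ on $\{u<3a\}$. If $\psi$ is supported in
$(-\infty,3a)$, then (\ref{WP}) gives
\begin{equation*}
\frac12\int_MS\,\psi^2\eta^2\geq-2\int_M|\nabla(\psi\eta)|^2.
\end{equation*}
We insert this and (\ref{Kato}) in Lemma \ref{Boch}. The terms with
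$|\nabla\eta|^2$ cancel, and there remains
\begin{equation}
0\leq2\int_M\eta^2|\nabla\psi|^2+\frac12\int_M\langle\nabla\psi^2,\nabla\eta^2\rangle
=\int_M\left((\psi')^2-\psi\psi''\right)\eta^4.  \label{Car}
\end{equation}
The last integration by parts is justified because $\eta^2\nabla\psi^2$ and its
divergence are integrable.

Fix $\xi\in C_0^\infty((-1,3a))$ with $\xi=1$ on $[0,2a]$. For $k>0$ let
$\psi(t)=e^{t^2-kt}\xi(t)$. Then
\begin{equation*}
(\psi')^2-\psi\psi''=e^{2t^2-2kt}\left((\xi')^2-\xi\xi''-2\xi^2\right),
\end{equation*}
and (\ref{Car}) implies
\begin{equation*}
e^{-2ka}\int_{\{u<a\}}\eta^4\leq Ce^{-4ka}\int_{\{u<3a\}}\eta^4
\end{equation*}
with $C$ independent of $k$. The last integral is finite by (\ref{F}). Letting
$k\to\infty$, we find that $\nabla u=0$ on the nonempty open set $\{u<a\}$. Since
$\partial u$ is holomorphic, $u$ is constant. This contradiction completes the
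proof.
\end{proof}

\section{The case of positive spectrum\label{Pos}}

To reach the constant $8$ we use Theorem \ref{Heat} with $N=0$, together with
the decay of $\nabla u$. The spectrum enters through the entropy of the heat
kernel, by an argument of Ledrappier \cite{Le}.

\begin{proof}[Proof of Theorem \ref{Sharp}]
Suppose that $M$ has at least two ends, and fix $q>1$ with $8/q>c$. Every end has
infinite volume and $\lambda_1\geq\inf\rho>0$, so every end is nonparabolic
\cite{LW1}.

Let $h_i$, $c_i$ and $u_i$ be as in the proof of Lemma \ref{Harm}. The $c_i$ are
bounded from above by the Dirichlet principle. The capacity argument there,
applied to a second end, bounds $u_i$ from above as well. Thus
$1/c_i=\operatorname{osc}u_i$ is bounded. A subsequence of $h_i$ therefore
converges to a nonconstant pluriharmonic function, which we now call $u$, with
$0<u<1$. The Poincar\'e inequality and the co-area formula give
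\begin{equation*}
\lambda_1\int_{\Omega_i}\left(h_i(1-h_i)\right)^q\leq
c_i\int_0^1\left|\frac{d}{dt}\left(t(1-t)\right)^{q/2}\right|^2dt\leq C,
\end{equation*}
since $q>1$. Hence $u(1-u)\in L^q(M)$.

By the Harnack inequality and elliptic estimates for $u$ and $1-u$, all
derivatives of positive order of $\ln u$ and $\ln(1-u)$ are bounded. So for
large $C_0$ the function $\varphi=\ln\left(C_0\,u(1-u)\right)$ satisfies the
hypotheses of Theorem \ref{Heat}, and $\int_Me^{q\varphi}<\infty$.

By Lemma \ref{Null}, there is a point $x$ with $\nabla u(x)\neq0$ which lies on no
rational curve. Write $P_t=P^0_t$ and let $p_t$ be the heat kernel based at $x$.
The function $\varphi$ grows at most linearly. The Gaussian bounds and gradient
estimates of Li and Yau \cite{LY} justify the integrations by parts below. Since
$b_0=S/2-\Delta\varphi$,
\begin{equation}
v_t(x):=\int_0^tP_\xi b_0(x)\,d\xi
=\frac12\int_0^tP_\xi S(x)\,d\xi-P_t\varphi(x)+\varphi(x).  \label{vt}
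\end{equation}
Let $\mathcal{H}(t)=-\int_Mp_t\ln p_t$. By Jensen's inequality,
\begin{equation*}
q\,P_t\varphi(x)+\mathcal{H}(t)=\int_Mp_t\ln\frac{e^{q\varphi}}{p_t}
\leq\ln\int_Me^{q\varphi},
\end{equation*}
while (\ref{WP}) gives
\begin{equation*}
\mathcal{H}'(t)=4\int_M\left|\nabla\sqrt{p_t}\right|^2\geq4P_t\rho(x).
\end{equation*}
Substituting in (\ref{vt}), we obtain for $t\geq1$
\begin{equation*}
v_t(x)\geq\frac12\int_1^tP_\xi\Big(S+\frac8q\,\rho\Big)(x)\,d\xi-C.
\end{equation*}
There are $\delta>0$ and a compact set $K$ with
$S+8\rho/q\geq2\delta-C\mathbf{1}_K$ on $M$. Also $P_\xi1=1$, and
$\int_0^\infty P_\xi\mathbf{1}_K(x)\,d\xi$ is the integral of the Green's function
over $K$, which is finite. Therefore $v_t(x)\geq\delta t-C$ for all $t\geq0$.
Theorem \ref{Heat} now gives
\begin{equation*}
\frac\delta2\,\tau^2-C\tau\leq\int_0^\tau v_t(x)\,dt
\leq(1+\tau)\left(\kappa(\eps)+m\eps\tau\right)+C\tau.
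\end{equation*}
For $\eps<\delta/(2m)$ and large $\tau$ this is impossible. Hence $M$ has one
end.
\end{proof}

\end{document}
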